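# A short proof of the increment laws for the principal value of Brownian local time

Claude

*Autonomous unpublished manuscript*

**Summary.** Let $Y(t)$ be the Cauchy principal value of $\int_0^t ds/W(s)$, where $W$ is a linear Brownian motion. Csáki and Hu obtained almost sure laws for the largest and the smallest increments of $Y$. We give short proofs of both of their theorems, quoting no limit theorem for $Y$ and no distribution of $Y$ except that of $Y(1)$. The argument also identifies one constant that they left unknown and corrects another.

**Running title.** Increments of the principal value.

## 1. Introduction

Let $W$ be a standard Brownian motion, and set
$$Y(t):=\lim_{\varepsilon\downarrow0}Y^{\varepsilon}(t),\qquad Y^\varepsilon(t):=\int_0^t \mathbf 1_{\{|W(s)|\ge\varepsilon\}}\frac{ds}{W(s)}.\tag{1.1}$$
Since Brownian local time is Hölder continuous in space, the convergence is almost surely uniform on compact time intervals. Thus $Y$ is a continuous additive functional of $W$. It has Brownian scaling, it changes sign with $W$, and $Y'=1/W$ off the zero set of $W$.

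For $0<a\le T$ put
$$\Delta(T,a):=\sup_{0\le t\le T-a}\ \sup_{0\le s\le a}|Y(t+s)-Y(t)|,\qquad I(T,a):=\inf_{0\le t\le T-a}\ \sup_{0\le s\le a}|Y(t+s)-Y(t)|,$$
and $R(T):=\sup_{s\le T}|Y(s)|$. Throughout, $0<a_T\le T$, and both $a_T$ and $r_T:=T/a_T$ are non-decreasing. We write
$$\beta_T:=\sqrt{a_T\,(\log\sqrt{r_T}+\log\log T)}.$$

The following results preceded the work of Csáki and Hu [6].

**Theorem A.** (Hu and Shi [11]) *Almost surely, $\limsup_{T\to\infty}Y(T)/\sqrt{T\log\log T}=\sqrt8$.*

**Theorem B.** (Csáki, Földes and Shi [5]) *Almost surely, as $T\to\infty$, the functions $x\mapsto Y(xT)/\sqrt{8T\log\log T}$ are relatively compact in $C[0,1]$. Their limit points are the absolutely continuous $f$ with $f(0)=0$ and $\int_0^1f'^2\le1$.*

**Theorem C.** (Hu [10]) *Almost surely, $\liminf_{T\to\infty}R(T)\sqrt{(\log\log T)/T}$ equals a constant $K_1\in(0,\infty)$.*

**Theorem D.** (Csáki, Csörgő, Földes and Shi [4]) *If $\log r_T/\log\log T\to\infty$, then $\Delta(T,a_T)/\sqrt{a_T\log r_T}\to2$ almost surely.*

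Wen [14] added sharp upper bounds for lag increments. The two theorems below were deduced in [6] from all of these results, together with further estimates. We prove them without using any of these results. Conditions on $a_T$ are required only for large $T$.

**Theorem 1.1.** (Csáki and Hu [6])

(i) *We have*
$$\limsup_{T\to\infty}\frac{\Delta(T,a_T)}{\beta_T}=\sqrt8\qquad\text{a.s.}\tag{1.2}$$

(iia) *If $a_T>T(\log T)^{-\alpha}$ with $\alpha<2$, there is a constant $K_2\in(0,\infty)$ such that*
$$\liminf_{T\to\infty}\sqrt{\frac{\log\log T}{a_T}}\;\Delta(T,a_T)=K_2\qquad\text{a.s.}\tag{1.3}$$

(iib) *If $a_T\le T(\log T)^{-\alpha}$ with $\alpha>2$, there is a constant $K_3\in(0,\infty)$ such that*
$$\liminf_{T\to\infty}\frac{\Delta(T,a_T)}{\sqrt{a_T\log r_T}}=K_3\qquad\text{a.s.}\tag{1.4}$$
*When $\log r_T/\log\log T\to\infty$, we have $K_3=2$.*

**Theorem 1.2.** (Csáki and Hu [6], with (iia) corrected and (iib) sharpened)

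(i) *There is a constant $K_4\in(0,\infty)$ such that*
$$\liminf_{T\to\infty}\frac{\sqrt{T\log\log T}}{a_T}\,I(T,a_T)=K_4\qquad\text{a.s.}\tag{1.5}$$
*When $a_T/T\to0$, we have $K_4=1/\sqrt2$.*

(iia) *For $0<\rho\le1$ and $m:=\lfloor1/\rho\rfloor$,*
$$\limsup_{T\to\infty}\frac{I(T,\rho T)}{\sqrt{T\log\log T}}=\sqrt8\,\kappa(\rho)\quad\text{a.s.},\qquad\text{where }\ \kappa(\rho)^2:=\frac{(2m+1)\rho-1}{m(m+1)}.\tag{1.6}$$

(iib) *If $a_T(\log\log T)^2/T\to0$, then*
$$\limsup_{T\to\infty}\frac{\sqrt T}{a_T\sqrt{\log\log T}}\,I(T,a_T)=\frac{\sqrt8}{\pi}\qquad\text{a.s.}\tag{1.7}$$

**Remark 1.** We refer to the arXiv version of [6]. There the limit in (1.7) is an unknown constant $K_5$, and the limit in (1.6) is given as $\rho\sqrt8$. The function $\kappa^2$ interpolates $\rho^2$ linearly between the points $1/n$. So the value $\rho\sqrt 8$ is right when $1/\rho$ is an integer and too small otherwise.

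The error can also be seen from Theorem B. Let $f'$ equal $1/\sqrt2,\ \sqrt2,\ 1/\sqrt2$ on the three thirds of $[0,1]$. Then $\int f'^2=1$, while $f(x+2/3)-f(x)=1/\sqrt2>2/3$ for all $x\le1/3$. The argument in [6] treats the last interval of a partition as a window, although it may be shorter than $\rho$. The constant $\kappa(\rho)$ is the one found for Brownian increments by Csáki and Révész [7].

**Remark 2.** There are four main simplifications.

* One first-moment inequality, Lemma 3.2, replaces both the Laplace transform computation in [6] and a second estimate quoted there from [4].
* The identity $W(t)Y(t)=t+\int_0^tY\,dW$ gives the small deviation bound in a few lines. It replaces the bound of [10] and the discretization in [6, Lemma 3.5].
* A Cameron–Martin shift replaces the analysis of the meander and of Bessel bridges.
* Parts (i) and (iib) of Theorem 1.2 both follow from the pathwise relation $a_T/I(T,a_T)=\max_{[0,T]}|W|+O(\beta_T)$. Grill's integral test [9] is no longer needed.

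**Remark 3.** Several ideas are inherited. From [6] come the renewal times of Lemma 3.2, the escape from the origin in Lemma 3.4, the restarting at zeros in Lemma 3.5, and the distinction between windows with and without zeros in Section 6. The factor $\sqrt T$ in Lemma 3.1 appears in [4]. Stochastic calculus for products of $W$ and functions of $Y$ goes back, to our knowledge, to Bertoin [1], and we claim no novelty for the identity itself. Lachal and Simon [12] use restarting and shifts for related functionals.

Section 2 lists the quoted facts and Section 3 proves the estimates. Sections 4 and 5 prove Theorem 1.1, and Sections 6 and 7 prove Theorem 1.2. The letter $c$ denotes a positive finite constant that may change from line to line and may depend on fixed parameters such as $\varepsilon$. Under $\mathbb P_x$ the motion starts from $x$, and $\mathbb P=\mathbb P_0$.

## 2. Facts

**Fact 2.1.** (Biane and Yor [2]) *The density of $Y(1)$ at $x\ne0$ is $\sqrt{2/\pi^3}\sum_{k\ge0}(-1)^ke^{-(2k+1)^2x^2/8}$.* We use only the consequence
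$$\mathbb P(Y(1)>z)=\exp\big(-(1+o(1))z^2/8\big),\qquad z\to\infty.\tag{2.1}$$

**Fact 2.2.** (See [13]) *If $\xi$ is the first zero of $W$ in $[1,\infty)$, then $\mathbb P(\xi>t)=\frac2\pi\arcsin t^{-1/2}\le t^{-1/2}$ for $t\ge1$.*

**Fact 2.3.** (See [13]) *A continuous local martingale $N$ with $N_0=0$ satisfies $\mathbb P(|N_t|\ge x,\ \langle N\rangle_t\le v)\le2e^{-x^2/(2v)}$ for $x,v>0$.*

**Fact 2.4.** (See [13]) *The $\sigma$-field $\bigcap_t\sigma(W(s),\,s\ge t)$ is trivial.*

The process $Y(\cdot\vee t_0)-Y(t_0)$ depends only on $(W(s),\,s\ge t_0)$ and differs from $Y$ by at most $R(t_0)$. Hence, if $\Delta(T,a_T)$ or $I(T,a_T)$ is divided by a deterministic function tending to infinity, the liminf is an almost sure constant in $[0,\infty]$.

The last fact is needed only for Theorem 1.2. Put $M(T):=\max_{[0,T]}|W|$.

**Fact 2.5.** (Khintchine; Chung [3]; Csörgő and Révész; see [8]) *Almost surely,*
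$$\limsup_{T\to\infty}\frac{M(T)}{\sqrt{T\log\log T}}=\sqrt2,\qquad\liminf_{T\to\infty}M(T)\sqrt{\frac{\log\log T}{T}}=\frac\pi{\sqrt8},$$
$$\limsup_{T\to\infty}\frac{\sup_{0\le t\le T-a_T}\sup_{0\le s\le a_T}|W(t+s)-W(t)|}{\sqrt{a_T(\log r_T+\log\log T)}}=\sqrt2.$$

## 3. Probability estimates

By scaling, $\Delta(T,a)$ has the law of $\sqrt a\,\Delta(T/a,1)$. We use this without comment.

**Lemma 3.1.** *For each $\varepsilon>0$ there is $c$ such that, for all $x\in\mathbb R$, $T\ge1$ and $z>0$,*
$$\mathbb P_x(\Delta(T,1)>z)\le c\sqrt T\,e^{-z^2/(8+\varepsilon)}.$$

**Proof.** Since $Y'\neq0$ off the zeros of $W$, the maximum of $Y$ on $[0,1]$ is attained at a zero of $W$ or at time $1$. Reflecting $W$ at its first zero where $Y\ge z$ therefore gives $\mathbb P(\max_{[0,1]}Y\ge z)\le2\mathbb P(Y(1)\ge z)$. By symmetry, $\mathbb P(R(1)\ge z)\le4\mathbb P(Y(1)\ge z)$.

We have $\Delta(1+2\delta,1)\le R(1+2\delta)+R(2\delta)$. So by (2.1) and scaling we can fix $\delta\in(0,1)$ with
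$$\mathbb P(\Delta(1+2\delta,1)>z)\le c\,e^{-z^2/(8+\varepsilon/2)}.$$
Under $\mathbb P$, each $y\in[-1,1]$ is visited by time $\delta$ with probability at least $c(\delta)>0$. The strong Markov property at that visit yields
$$\sup_{|y|\le1}\mathbb P_y(\Delta(1+\delta,1)>z)\le c\,e^{-z^2/(8+\varepsilon/2)}.\tag{3.1}$$

For $t\ge0$ let $V_t:=\sup_{t\le u\le t+\delta}\sup_{0\le s\le1}|Y(u+s)-Y(u)|$, and let $\tau$ be the first time in $[t,\infty)$ at which $|W|\le1$. Between $t$ and $\tau$ we have $|Y'|\le1$. Thus $V_t>z+1$ forces $\tau\le t+2$, and it forces $\Delta(1+\delta,1)>z$ for the path restarted at $\tau$. By the strong Markov property at $\tau$,
$$\mathbb P_x(\tau\le t+2)\le \frac{\mathbb P_x(|W(t+2)|\le2)}{\mathbb P(|W(2)|\le1)}\le\frac c{\sqrt{t+2}}.$$
With (3.1), this gives $\mathbb P_x(V_t>z+1)\le c\,(t+2)^{-1/2}e^{-z^2/(8+\varepsilon/2)}$. Sum over $t=0,\delta,2\delta,\ldots\le T$, and absorb the shift of $z$ by passing from $\varepsilon/2$ to $\varepsilon$. ∎

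**Lemma 3.2.** *Let $p(z):=\mathbb P(|Y(1)|>z)$. For $T\ge1$ and $z>0$,*
$$\mathbb P(\Delta(T,1)\le z)\le\frac1{1+\frac14\sqrt T\,p(z)}.$$

**Proof.** Let $\eta_0:=0$, and let $\eta_{j+1}$ be the first zero of $W$ in $[\eta_j+1,\infty)$. The gaps $\xi_j:=\eta_{j+1}-\eta_j$ have the law of $\xi$, so $\mathbb E(\xi_j\wedge T)\le2\sqrt T$ by Fact 2.2.

Call $j$ a success if $|Y(\eta_j+1)-Y(\eta_j)|>z$. Let $q$ be the probability that no $j$ with $\eta_j\le T-1$ is a success. Then $\mathbb P(\Delta(T,1)\le z)\le q$.

Let $B_j$ be the event that $\eta_j\le T-1$ and no $i<j$ is a success, and put $\mu:=\sum_j\mathbb P(B_j)$. The event $B_j$ is independent of the path after $\eta_j$. Decomposing according to the first success gives
$$1-q=p(z)\,\mu.$$
On the event defining $q$ we have $\sum_j\mathbf 1_{B_j}\xi_j\ge\max(1,T-1)\ge T/2$, and hence $\sum_j\mathbf 1_{B_j}(\xi_j\wedge T)\ge T/2$. Taking expectations,
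$$qT/2\le2\sqrt T\,\mu.$$
Therefore $1-q\ge\frac14\sqrt T\,p(z)\,q$, which is the claim. ∎

**Lemma 3.3.** *For $u\ge0$ and $h,y>0$,*
$$\mathbb P\Big(|W(u+h)|\le y,\ \sup_{0\le s\le h}|Y(u+s)-Y(u)|\le\frac h{2y}\Big)\le2e^{-y^2/(2h)}.\tag{3.2}$$
*In particular, $\mathbb P(R(1)\le z)\le4e^{-1/(8z^2)}$ for $z>0$.*

**Proof.** The process $Y^\varepsilon$ has finite variation, and $W\,dY^\varepsilon=\mathbf 1_{\{|W|\ge\varepsilon\}}ds$. Integrate by parts and let $\varepsilon\downarrow0$. The stochastic integrals converge in probability because $Y^\varepsilon\to Y$ locally uniformly. We obtain
$$W(u+h)\big(Y(u+h)-Y(u)\big)=h+\int_u^{u+h}\big(Y(s)-Y(u)\big)\,dW(s).$$
On the event in (3.2), the left side is at most $h/2$. So the stochastic integral is at most $-h/2$, while its bracket is at most $h^3/(4y^2)$. Fact 2.3 gives (3.2).

For the last assertion take $u=0$, $h=1$, $y=1/(2z)$, and add $\mathbb P(|W(1)|>y)\le2e^{-y^2/2}$. ∎

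**Lemma 3.4.** *There are constants $c_1,c_2>0$ such that, for $T\ge1$ and $0<z\le1$,*
$$\mathbb P(\Delta(T,1)\le c_1z)\ge c_2\,T^{-1/2}e^{-2/z^2}.$$

**Proof.** Fix $b$ with $\mathbb P(R(1)\le b,\ W(1)\ge2)>0$. Put $B(t):=W(z^2+t)-W(z^2)$ and $g(t):=(t\wedge1)^{2/3}/z$. The events
$$A_1:=\{R(z^2)\le bz,\ W(z^2)\ge2z\},\qquad A_2:=\{B\ge g-z\text{ on }[0,1]\},$$
$$A_3:=\{B-B(1)\ge-z\text{ on }[1,T]\}$$
are independent. On their intersection, $W(z^2+t)\ge g(t)$ for $0\le t\le T$. Since $g$ is non-decreasing, $Y$ then varies by at most $\int_0^1dt/g(t)=3z$ on any subinterval of $[z^2,T]$ of length at most $1$. Hence $\Delta(T,1)\le(2b+3)z$.

By scaling, $\mathbb P(A_1)$ is a positive constant. By the reflection principle, $\mathbb P(A_3)\ge cz/\sqrt T$. Finally $\int_0^1g'^2=4/(3z^2)$, so the Cameron–Martin formula and the Cauchy–Schwarz inequality give
$$cz\le\mathbb P(B\ge-z\text{ on }[0,1])=\mathbb E\Big[\mathbf 1_{A_2}\,e^{\int_0^1g'dB-\frac12\int_0^1g'^2}\Big]\le\mathbb P(A_2)^{1/2}e^{2/(3z^2)}.$$
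The product of the three probabilities is thus at least $cz^3T^{-1/2}e^{-4/(3z^2)}\ge c_2T^{-1/2}e^{-2/z^2}$. ∎

The next lemma supplies the independence for every use of the second Borel–Cantelli lemma. Given $\gamma\in(1,2]$, put $T_k:=\exp(k^\gamma)$. Let $\sigma_1:=0$, let $\sigma_{k+1}$ be the first zero of $W$ in $[\sigma_k+T_k,\infty)$, and set
$$Y_k(t):=Y(\sigma_k+t)-Y(\sigma_k),\qquad0\le t\le T_k.$$
By the strong Markov property the $Y_k$ are independent, and $Y_k$ has the law of $Y$ on $[0,T_k]$. We write $\Delta_k$ for $\Delta(T_k,a_{T_k})$ computed from $Y_k$.

**Lemma 3.5.** *Almost surely, for all large $k$,*
$$\sigma_k\le T_k/k^8\qquad\text{and}\qquad\sup_{0\le t\le T_k}|Y_k(t)-Y(t)|\le2\sqrt{T_k}/k^3.$$

**Proof.** The ratio $(\sigma_{k+1}-\sigma_k)/T_k$ has the law of $\xi$. By Fact 2.2 and Borel–Cantelli it is eventually at most $k^3$, so $\sigma_k=O(k^4T_{k-1})$. As $T_{k-1}/T_k\le\exp(-(k-1)^{\gamma-1})$, eventually $\sigma_k\le b_k:=T_k/k^8$.

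It follows that $|Y_k-Y|\le2\Delta(2T_k,b_k)$ on $[0,T_k]$. By Lemma 3.1, $\mathbb P(\Delta(2T_k,b_k)>k\sqrt{b_k})\le ck^4e^{-k^2/9}$, which is summable. ∎

## 4. Proof of Theorem 1.1(i)

Both $a_T$ and $T-a_T=T(1-1/r_T)$ are non-decreasing, hence so is $\Delta(T,a_T)$. For $\theta>1$ we have $a_{\theta T}\le\theta a_T$ and $r_{\theta T}\le\theta r_T$. Thus $\beta_T$ is non-decreasing, and
$$\beta_{\theta T}\le(\sqrt\theta+o(1))\,\beta_T.\tag{4.1}$$

**Upper bound.** By Lemma 3.1,
$$\mathbb P\big(\Delta(T,a_T)>\sqrt{8+2\varepsilon}\,\beta_T\big)\le c\sqrt{r_T}\,\big(\sqrt{r_T}\log T\big)^{-\frac{8+2\varepsilon}{8+\varepsilon}}\le c\,(\log T)^{-\frac{8+2\varepsilon}{8+\varepsilon}}.$$
This is summable along $T=\theta^k$. By Borel–Cantelli, monotonicity and (4.1), the limsup in (1.2) is at most $\sqrt{\theta(8+2\varepsilon)}$. Let $\theta\downarrow1$ and $\varepsilon\downarrow0$.

**Lower bound.** Let $0<\varepsilon<1/2$ and $\gamma:=1/(1-\varepsilon)$. Put $z_k^2:=8(1-2\varepsilon)\log(\sqrt{r_{T_k}}\log T_k)$. By (2.1), for large $k$,
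$$\sqrt{r_{T_k}}\;p(z_k)\ge\sqrt{r_{T_k}}\,\big(\sqrt{r_{T_k}}\log T_k\big)^{-(1-\varepsilon)}\ge1/k.$$
By Lemma 3.2, the independent events $\{\Delta_k>\sqrt{8(1-2\varepsilon)}\,\beta_{T_k}\}$ have probability at least $1/(4k+1)$. So infinitely many of them occur.

If $a_T=T$ for all $T$, Lemma 3.5 gives $\Delta(T_k,a_{T_k})=\Delta_k+o(\beta_{T_k})$.

Otherwise $1-1/r_T$ is eventually bounded away from $0$. For $T=(1+\varepsilon)T_k$ and large $k$, Lemma 3.5 then gives
$$T-a_T\ge(1+\varepsilon)(T_k-a_{T_k})\ge\sigma_k+T_k-a_{T_k},$$
and hence $\Delta(T,a_T)\ge\Delta_k$.

In both cases, by (4.1), the limsup is at least $\sqrt{8(1-2\varepsilon)/(1+\varepsilon)}$. Let $\varepsilon\downarrow0$. ∎

## 5. Proof of Theorem 1.1(ii)

By Fact 2.4, the liminfs in (1.3) and (1.4) are constants, so it suffices to bound them.

**Part (iia).** Lemma 3.3 gives $\mathbb P\big(R(e^k)\le\frac14\sqrt{e^k/\log k}\big)\le4k^{-2}$. By Borel–Cantelli and monotonicity, $\liminf R(T)\sqrt{(\log\log T)/T}>0$. Since $\Delta(T,a_T)\ge R(a_T)$ and $T\ge a_T\to\infty$, it follows that $K_2>0$.

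As $\alpha<2$, we can choose $K>0$ and $\gamma\in(1,2]$ with $\gamma(\alpha/2+2/K^2)\le1$. Lemma 3.4 with $z=K/\sqrt{\log\log T_k}$ gives, for large $k$,
$$\mathbb P\Big(\Delta_k\le c_1K\sqrt{a_{T_k}/\log\log T_k}\Big)\ge c_2(\log T_k)^{-\alpha/2-2/K^2}\ge c_2/k.$$
So infinitely many of these independent events occur. Since $a_{T_k}\ge T_k/k^4$, Lemma 3.5 shows that eventually
$$|\Delta(T_k,a_{T_k})-\Delta_k|\le4\sqrt{a_{T_k}}/k=o\Big(\sqrt{a_{T_k}/\log\log T_k}\Big).$$
Hence $K_2\le c_1K<\infty$.

**Part (iib).** Here $\log\log T\le\alpha^{-1}\log r_T$, so (1.2) gives $K_3\le2\sqrt{1+2/\alpha}$.

Take $0<b<b'<1-2/\alpha$. By (2.1), $p(2\sqrt{b\log r_T})\ge r_T^{-b'/2}$ for large $T$. Lemma 3.2 then gives
$$\mathbb P\big(\Delta(T,a_T)\le2\sqrt{b\,a_T\log r_T}\big)\le4r_T^{-(1-b')/2}\le4(\log T)^{-\alpha(1-b')/2}.$$
This is summable along $T=\theta^k$, because $\alpha(1-b')>2$. The function $\sqrt{a_T\log r_T}$ is non-decreasing and also satisfies (4.1). Hence $K_3\ge2\sqrt{b/\theta}$, and so
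$$2\sqrt{1-2/\alpha}\le K_3\le2\sqrt{1+2/\alpha}.$$
If $\log r_T/\log\log T\to\infty$, every $\alpha>2$ is admissible, and $K_3=2$. ∎

## 6. Proof of Theorem 1.2(i)

We first show that, almost surely, for all large $T$,
$$M(T)-5\beta_T\le\frac{a_T}{I(T,a_T)}\le\max\big(M(T),\,c\beta_T\big).\tag{6.1}$$
Call an interval $[t,t+a_T]\subset[0,T]$ a window, and call $\sup_{0\le s\le a_T}|Y(t+s)-Y(t)|$ its size. By Fact 2.5, for large $T$ the oscillation of $W$ on every window is at most $5\beta_T$.

On a window containing a maximum point of $|W|$ we have $|W|\ge M(T)-5\beta_T$. If this bound is positive, the size of that window is at most $a_T/(M(T)-5\beta_T)$. This proves the first inequality.

A window containing no zero of $W$ has size $\int_t^{t+a_T}ds/|W(s)|\ge a_T/M(T)$. It remains to treat windows containing a zero.

Put $S:=e^k$, $h:=a_S/2$ and $y:=5\beta_{eS}$. There are at most $2er_S$ intervals $[u,u+h]\subset[0,eS]$ with $u$ a multiple of $h$. The probability that the event in (3.2) occurs for one of them is at most
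$$4er_S\,e^{-y^2/(2h)}\le4er_S\,(k\sqrt{r_S})^{-25}\le4ek^{-25}.$$
So for large $k$ it occurs for none.

Now let $S\le T\le eS$, and take a window containing a zero. On it $|W|\le y$, and it contains one of the intervals $[u,u+h]$. Therefore $\sup_{s\le h}|Y(u+s)-Y(u)|>h/(2y)$, and the size of the window exceeds $h/(4y)$. By (4.1) and $a_T\le ea_S$, this is at least $a_T/(c\beta_T)$. This proves (6.1), and in particular
$$\frac{a_T}{I(T,a_T)}=M(T)+O(\beta_T)\qquad\text{a.s.}\tag{6.2}$$

Observe that
$$\frac{\beta_T^2}{T\log\log T}=\frac1{r_T}\Big(1+\frac{\log r_T}{2\log\log T}\Big).$$
If $r_T\to\infty$, this ratio tends to $0$. Then (6.2) and Khintchine's law give (1.5) with $K_4=1/\sqrt2$.

If $r_T$ is bounded, so is the ratio, and the same argument shows that the liminf in (1.5) is positive. It is finite by Theorem 1.1(iia), since $I\le\Delta$. It is constant by Fact 2.4. ∎

## 7. Proof of Theorem 1.2(ii)

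**Part (iia).** Put $\lambda:=1-m\rho$. Cut $[0,1]$ into the consecutive intervals
$$J_{2i}:=[i\rho,\,i\rho+\lambda]\quad(0\le i\le m),\qquad J_{2i+1}:=[i\rho+\lambda,\,(i+1)\rho]\quad(0\le i<m).$$
Let $\phi_j:=1/(m+1)$ for even $j$ and $\phi_j:=1/m$ for odd $j$, and let $\phi$ be the step function equal to $\phi_j$ on $J_j$. Then, for $0\le x\le1-\rho$,
$$\int_x^{x+\rho}\phi=\int_0^1\phi^2=\frac\lambda{m+1}+\frac{\rho-\lambda}m=\kappa(\rho)^2.\tag{7.1}$$

*Upper bound.* Let $R_j$ be the supremum over $J_j$ of the distance between $Y$ and its value at the left end of $J_j$. Each $J_j\cup J_{j+1}$ has length $\rho$, so $I(1,\rho)\le R_j+R_{j+1}$. For $0\le i<m$, give this inequality the weight $\frac{m-i}{m(m+1)}$ when $j=2i$, and the weight $\frac{i+1}{m(m+1)}$ when $j=2i+1$. The weights sum to $1$, and we get
$$I(1,\rho)\le\sum_j\phi_jR_j\le\kappa(\rho)\Big(\sum_jR_j^2/|J_j|\Big)^{1/2},$$
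where intervals of length zero are omitted.

Lemma 3.1 with $T=1$ and scaling show that $\mathbb E_x\exp\big(R(t)^2/((8+\varepsilon)t)\big)$ is bounded in $x$ and $t>0$. The Markov property at the ends of the $J_j$ and Markov's inequality yield
$$\mathbb P\big(I(1,\rho)>\kappa(\rho)z\big)\le c\,e^{-z^2/(8+\varepsilon)}.$$

Suppose $\rho<1$, and take $1<\theta\le1/\rho$. For $\theta^k\le T\le\theta^{k+1}$ we have $I(T,\rho T)\le I(\theta^k,\rho\theta^{k+1})$. Applying the last estimate with $\theta\rho$ in place of $\rho$, Borel–Cantelli bounds the limsup in (1.6) by $\sqrt8\,\kappa(\theta\rho)$. Let $\theta\downarrow1$ and use the continuity of $\kappa$. For $\rho=1$ the bound follows from (1.2).

*Lower bound.* Fix $n\ge2$. Let $\zeta(z)$ be the first zero of $W$ in $[1-1/n,\infty)$ at which $Y\ge z$. We claim that
$$\mathbb P(\zeta(z)\le1)\ge\exp\big(-(1+o(1))z^2/8\big),\qquad z\to\infty.\tag{7.2}$$

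Let $0<\eta<1/n$, and suppose that $Y(1-1/n)<z$ and $Y(1-\eta)>z+1$. Between the last passage of $Y$ at $z$ before $1-\eta$ and the time $1-\eta$, the motion $W$ must visit $[0,1]$, since otherwise $Y'\le1$ there. So the first time in $[1-1/n,\infty)$ at which $Y\ge z$ and $0\le W\le1$ is at most $1-\eta$.

From this stopping time, $W$ reaches $0$ within time $\eta$ with probability at least $c(\eta)>0$, and $Y$ does not decrease on the way. Hence, by (2.1),
$$\mathbb P(\zeta(z)\le1)\ge c(\eta)\big[\mathbb P(Y(1-\eta)>z+1)-\mathbb P(Y(1-1/n)\ge z)\big]=\exp\Big(-\frac{(1+o(1))z^2}{8(1-\eta)}\Big).$$
Letting $\eta\downarrow0$ proves (7.2).

Put $f(x):=\kappa(\rho)^{-1}\int_0^x\phi$. By (7.1), $\int_0^1f'^2=1$ and $f(x+\rho)-f(x)=\kappa(\rho)$. For $0<\varepsilon<1/2$ let
$$d_i:=(1-\varepsilon)\Big(f\big(\tfrac in\big)-f\big(\tfrac{i-1}n\big)\Big)>0,\qquad\psi_T:=\sqrt{8T\log\log T}.$$
By Cauchy–Schwarz, $n\sum_id_i^2\le(1-\varepsilon)^2$. Let $E(T)$ be the event that there are times $s_0=0$ and $s_i\in[(i-1)T/n,\,iT/n]$ with
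$$Y(s_i)-Y(s_{i-1})\ge d_i\psi_T,\qquad1\le i\le n.$$
Apply (7.2) $n$ times on the time scale $T/n$, restarting each time from the zero just found. Each step lasts between $(1-1/n)T/n$ and $T/n$, so the $i$-th zero lies in the required interval. Thus, for large $T$,
$$\mathbb P(E(T))\ge\exp\Big(-(1+o(1))\,n\sum_id_i^2\,\log\log T\Big)\ge(\log T)^{-(1-\varepsilon)}.$$
With $\gamma:=1/(1-\varepsilon)$, the process $Y_k$ therefore satisfies $E(T_k)$ for infinitely many $k$.

Take such a $T=T_k$ and any $t\in[0,T-\rho T]$. Put $i:=\lceil nt/T\rceil$ and $j:=\lceil n(t/T+\rho)\rceil$. Then $f(j/n)-f(i/n)\ge\kappa(\rho)-n^{-1/2}$. Replacing $s_i$ by $t$, or $s_j$ by $t+\rho T$, changes $Y$ by at most $2\Delta(T,T/n)$, which is at most $(2+o(1))n^{-1/2}\psi_T$ by (1.2). Using Lemma 3.5 to pass from $Y_k$ to $Y$, we get, uniformly in $t$,
$$Y(t+\rho T)-Y(t)\ge\big((1-\varepsilon)\kappa(\rho)-5n^{-1/2}-o(1)\big)\psi_T.$$
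Letting $n\to\infty$ and $\varepsilon\downarrow0$ completes the proof of (1.6).

**Part (iib).** The hypothesis says that $(\log\log T)/\sqrt{r_T}\to0$. Hence
$$\frac{\beta_T^2\log\log T}{T}=\frac{(\log\log T)^2}{r_T}+\frac{\log\log T}{\sqrt{r_T}}\cdot\frac{\log r_T}{2\sqrt{r_T}}\longrightarrow0.$$
By (6.2) and Chung's law,
$$\liminf_{T\to\infty}\frac{a_T}{I(T,a_T)}\sqrt{\frac{\log\log T}T}=\frac\pi{\sqrt8}\qquad\text{a.s.}$$
Taking reciprocals gives (1.7). ∎
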